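\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{ON FINITELY VALUED SOLUTIONS OF THE DUAL EQUATION IN THE THEORY OF SECOND ORDER ORDINARY DIFFERENTIAL EQUATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{pr}{Proposition}
\newtheorem{rem}{Remark}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}
\begin{document}
\maketitle

\begin{abstract}
We study the equations $b''=g(a,b,b')$ that share their general integral with an equation $y''=f(x,y,y')$ cubic in $y'$. We assume only that $g$ takes a finite number $d$ of values when continued in $c=b'$.

We prove that $g$ is then algebraic in $c$. Moreover, a point transformation makes it an algebraic function of all three variables, of degree bounded in terms of $d$. Hence such equations depend on finitely many constants, and we show that they are integrable by quadratures.

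For $d=1$ the only equation is $b''=0$. For $d=2$ the complete list consists of the equation of horocycles and the equations
$$
b''=-\frac{3Q'}{2Q}\,b'-\frac{QQ'}{2}\,b'^3-2a\Big(\frac1Q+Qb'^2\Big)^{3/2},
\qquad Q=a^4+\lambda a^2+\mu .
$$
\end{abstract}

\section{Introduction}

A general integral $F(x,y,a,b)=0$ defines two second order equations, according to which pair of variables is treated as the constants:
$$
y''=f(x,y,y')\quad\longleftrightarrow\quad F(x,y,a,b)=0\quad\longleftrightarrow\quad b''=g(a,b,b').
$$
E.~Cartan \cite{Ca} showed that the first of them has the form
\begin{equation}\label{cubic}
y''+a_1(x,y)y'^3+3a_2(x,y)y'^2+3a_3(x,y)y'+a_4(x,y)=0
\end{equation}
if and only if the right-hand side of the second,
\begin{equation}\label{ode}
b''=g(a,b,c),\qquad c=b',
\end{equation}
satisfies the {\it dual equation}
\begin{equation}\label{dual}
\begin{split}
&g_{aacc}+2cg_{abcc}+2gg_{accc}+c^2g_{bbcc}+2cgg_{bccc}+g^2g_{cccc}\\
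&\quad+(g_a+cg_b)g_{ccc}-4g_{abc}-4cg_{bbc}-cg_cg_{bcc}\\
&\quad-3gg_{bcc}-g_cg_{acc}+4g_cg_{bc}-3g_bg_{cc}+6g_{bb}=0 .
\end{split}
\end{equation}
This condition is invariant under point transformations of $(a,b)$. If in addition $g_{cccc}=0$, then (\ref{ode}) is equivalent to $b''=0$ (see \cite{Ca,Kr}).

Dryuma and Pavlov \cite{DP} wrote the left-hand side of (\ref{dual}) as
\begin{equation}\label{hform}
Dh_c-g_ch_c-3h_b,\qquad h=Dg_c-\tfrac12g_c^2-2g_b,\qquad D=\partial_a+c\partial_b+g\partial_c .
\end{equation}
They reduced the case $g=g(a,c)$ to an Abel equation. They also gave explicit examples, among them
\begin{equation}\label{horo}
b''=\frac1a\Big[b'(1+b'^2)+(1+b'^2)^{3/2}\Big],
\end{equation}
whose solutions are the horocycles of the hyperbolic plane (see also \cite{BW}). Later work treats the differential invariants of (\ref{dual}) \cite{Kr}, the case $h=0$ \cite{Ky}, and the description of (\ref{cubic}) by neighbourhoods of rational curves \cite{FL}. The explicit solutions in \cite{DP,Kr} come from an assumed symmetry. Here we assume no symmetry and ask which solutions are, like (\ref{horo}), finitely valued in $c$.

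All functions are holomorphic, except in Proposition~\ref{randers}. All assertions are local in $(a,b)$, and we pass to smaller open sets without comment. We call $g$ {\it finitely valued} if it satisfies an equation
\begin{equation}\label{P}
g^d+A_1g^{d-1}+\dots+A_d=0
\end{equation}
with coefficients $A_j(a,b,c)$ meromorphic on $V\times\mathbb C$, where $V$ is a domain in the $(a,b)$-plane. This allows infinitely many branch points and arbitrary growth as $c\to\infty$. The least possible $d$, over all $V$, is the {\it degree} of $g$. For this $d$ the polynomial (\ref{P}) is irreducible and stays so when $V$ is shrunk. Hence its discriminant is not identically zero, and all its roots satisfy (\ref{dual}) if one does.

In Section~2 we prove that every finitely valued solution is algebraic in $c$. In Section~3 we list all solutions of degree two. In Section~4 we prove that, modulo point transformations, the solutions of any given degree depend on finitely many constants and are integrable by quadratures. By contrast, the general solution of (\ref{dual}) depends on arbitrary functions of two variables, even modulo point transformations. For $d\ge3$ we obtain finiteness and integrability, but not an explicit list.

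\section{Singularities of solutions of the dual equation}

We begin with the behaviour of $g$ near a surface $c=\gamma(a,b)$. The point transformation that straightens the curves $b'=\gamma$ multiplies $c-\gamma$ and $g$ by a nonvanishing function of $(a,b)$ and adds to $g$ a quadratic polynomial in $c$. So it is enough to take $\gamma=0$. The surface $c=\infty$ is brought to $c=0$ by exchanging $a$ and $b$, which replaces $(c,g)$ by $(1/c,-g/c^3)$.

\begin{pr}\label{local}
Let $g=\sum_{k\ge k_0}g_k(a,b)c^{k/e}$ be a Puiseux series satisfying (\ref{dual}). Then no negative exponent occurs in it. If a fractional exponent occurs, then all exponents are at least $1$.
\end{pr}

\pf Apart from $g^2g_{cccc}$, every term of (\ref{dual}) is at most quadratic in $g$ and contains at most three differentiations in $c$. The linear terms contain at most two.

Let $Ac^\alpha$ be the lowest term of $g$, and suppose that $\alpha<1$, $\alpha\neq0$. Then $g^2g_{cccc}$ begins with the nonzero term
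$$
\alpha(\alpha-1)(\alpha-2)(\alpha-3)A^3c^{3\alpha-4}.
$$
All other terms have exponents at least $\min(2\alpha-3,\alpha-2)>3\alpha-4$, a contradiction. Hence $\alpha=0$ or $\alpha\ge1$.

Suppose that $\alpha=0$, and let $Bc^\beta$ be the lowest term with a fractional exponent. Then $\beta(\beta-1)(\beta-2)(\beta-3)A^2Bc^{\beta-4}$ is the only term of (\ref{dual}) with exponent $\beta-4$. This is again a contradiction. \eop

The term $g^2g_{cccc}$ also excludes transcendental growth. The next statement is an analogue of Malmquist's theorem. Its proof adapts the idea of Clunie's lemma \cite{Cl} to a situation in which $a$ and $b$ vary only in a bounded domain.

\begin{pr}\label{malm}
Let $g$ be a finitely valued solution of (\ref{dual}). Then each $A_j$ is a polynomial in $c$ of degree at most $3j$. In particular, if $g$ is meromorphic in $c\in\mathbb C$, then (\ref{ode}) is equivalent to $b''=0$.
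\end{pr}

\pf {\it 1. Absence of poles.} Assume $g\not\equiv0$, and let $\Psi$ be the product of $A_d$ and the discriminant of (\ref{P}). After an affine change of $(a,b)$ we may suppose that $V$ contains the closed unit bidisc. We may also suppose that on $V\times\{|c|\le\eta\}$, for some $\eta>0$, the $A_j$ are holomorphic and $\Psi\ne0$.

Then no component of the polar set of $A_j$ is a union of lines parallel to the $c$-axis. Near its generic point each component is therefore a graph $c=\gamma(a,b)$, and the roots of (\ref{P}) are Puiseux series there. They are bounded by Proposition~\ref{local}. So all $A_j$ are holomorphic on $V\times\mathbb C$.

{\it 2. A growth estimate.} Let $w$ be the maximum of $1$ and of $\log|g|$ over all roots. It is a continuous plurisubharmonic function. For $r\ge2$ put
$$
\Delta_r=\{|a|,|b|\le1-1/r,\ |c|\le r\},\qquad T(r)=\max_{\Delta_r}w .
$$
Let $0<\delta\le1$, $L=T(r+\delta)$ and $\Lambda=rL/\delta\ge2$. We claim that
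\begin{equation}\label{growth}
T(r)\le C\log\Lambda .
\end{equation}
Here and below $C$ denotes constants independent of $r$, of $\delta$, and of the number $\varepsilon$ introduced later.

The boundaries of $\Delta_r$, $\Delta_{r+\delta/3}$, $\Delta_{r+2\delta/3}$, $\Delta_{r+\delta}$ are at distance at least $\tau=\delta/(3(r+1)^2)\ge\Lambda^{-C}$ from one another. Let $H=\{\Psi=0\}$. On $\Delta_{r+\delta}$ we have $\log|\Psi|\le CL$. The sub-mean inequality at the origin then gives
$$
\int_{\Delta_{r+\delta}}\big|\log|\Psi|\big|\le Cr^2L .
$$
By the Poincar\'e--Lelong formula with a cut-off function, the four-dimensional volume of $H\cap\Delta_{r+2\delta/3}$ is at most $C\tau^{-2}r^2L\le\Lambda^C$.

Take $\varepsilon<\min(\tau,\eta)/10$, and let $E$ be the set of points of $\Delta_{r+\delta/3}$ within $2\varepsilon$ of $H$. By Lelong's inequality, a ball of radius $\varepsilon$ centred on $H$ contains a part of $H$ of volume at least $\pi^2\varepsilon^4/2$ (see \cite{Ch} for both facts). A maximal family of disjoint such balls shows that $E$ is covered by $\Lambda^C\varepsilon^{-4}$ balls of radius $4\varepsilon$. Hence ${\rm vol}\,E\le\varepsilon^2\Lambda^C$.

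Call $(a,b,c)\in\Delta_{r+\delta/3}$ {\it bad} if the segment $(a,b,sc)$, $0\le s\le1$, comes within $\varepsilon$ of $H$. For a bad point, $(a,b,sc)\in E$ for all $s$ in an interval of length $\varepsilon/(r+1)$ contained in $[\eta/(2r+2),1]$. By Fubini's theorem,
$$
{\rm vol}\,\{\mbox{bad points}\}\le\frac{r+1}{\varepsilon}\;{\rm vol}\,E\int_{\eta/(2r+2)}^1\frac{ds}{s^2}\le\varepsilon\Lambda^C .
$$

Now let $z$ lie on the segment of a point that is not bad. On the ball of radius $\varepsilon$ about $z$, each root $g$ is holomorphic, has no zeros, and satisfies $|g|\le e^L$. There are two cases.

If $|g(z)|\ge1$, we apply the Borel--Carath\'eodory and Cauchy inequalities to $\log g$. They show that the derivatives of $g$ of order $k\le4$ at $z$ are at most $C(L/\varepsilon)^k|g(z)|$. Dividing (\ref{dual}) by $g^2$ we get
\begin{equation}\label{g4}
|g_{cccc}(z)|\le Cr^2(L/\varepsilon)^4 .
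\end{equation}

If $|g(z)|<1$, we apply Harnack's inequality to $L-\log|g|\ge0$. It gives $|g|\le e$ on the disc of radius $\varepsilon/(2L)$ about $z$ in the $c$-direction. Then (\ref{g4}) follows from Cauchy's inequality.

Integrate (\ref{g4}) four times along the segment, starting from $c=0$, where the roots and their derivatives are bounded. We find $w\le C\log\Lambda+4\log(1/\varepsilon)$ at the points that are not bad. At the bad points $w\le L$. The sub-mean inequality on balls of radius $\tau$ centred in $\Delta_r$ now gives
$$
T(r)\le C\log\Lambda+4\log(1/\varepsilon)+\varepsilon\Lambda^C .
$$
Taking for $\varepsilon$ a sufficiently large fixed power of $1/\Lambda$, we obtain (\ref{growth}).

{\it 3. Conclusion.} By Borel's lemma \cite[Lemma 2.4]{Ha} there are arbitrarily large $r$ with $T(r+1/T(r))\le2T(r)$. For such $r$, estimate (\ref{growth}) with $\delta=1/T(r)$ gives $T(r)\le C\log(2rT(r)^2)$, and hence $T(r)\le C\log r$. By Cauchy's inequalities the $A_j$ are polynomials in $c$.

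Proposition~\ref{local} at $c=\infty$ now shows that all roots are $O(c^3)$ for generic $(a,b)$. Hence $\deg A_j\le3j$. For $d=1$ this says that $g_{cccc}=0$. \eop

A point transformation acts on $c$ by a M\"obius map, and on $g$ by an affine map with coefficients rational in $c$. By Proposition~\ref{malm} it therefore preserves finite valuedness and the degree.

\section{Two-valued solutions of the dual equation}

\begin{pr}\label{two}
Every solution of (\ref{dual}) of degree two is point equivalent either to (\ref{horo}) or to
\begin{equation}\label{family}
b''=-\frac{3Q'}{2Q}\,b'-\frac{QQ'}{2}\,b'^3-2a\Big(\frac1Q+Qb'^2\Big)^{3/2},\qquad Q=a^4+\lambda a^2+\mu,
\end{equation}
with constant $\lambda,\mu$. All these equations satisfy (\ref{dual}). The only equivalences between them are $(\lambda,\mu)\sim(\kappa^2\lambda,\kappa^4\mu)$, $\kappa\neq0$. The equation dual to (\ref{family}) is
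\begin{equation}\label{familydual}
y''=\frac{3x}{\mu-x^2}\,y'-(\mu-x^2)(x^2+\lambda x+\mu)\,y'^3 .
\end{equation}
\end{pr}

\pf {\it 1. The form of $g$.} By Proposition~\ref{malm} we have $g=S+\sqrt R$, where $S$ and $R$ are polynomials in $c$ of degrees at most $3$ and $6$. After a linear change of $(a,b)$, the point $c=\infty$ is not a branch point. Then $R$ has a positive even number of zeros of odd order. By Proposition~\ref{local} none of them is simple. So $R$ has exactly two zeros, both triple.

These zeros define two transversal foliations of $V$, which we take as coordinate lines. The branch points become $c=0,\infty$. Applying Proposition~\ref{local} at both, we get
\begin{equation}\label{ansatz}
g=uc-vc^2+4Bc^{3/2},\qquad B\neq0,
\end{equation}
where $u,v,B$ are functions of $(a,b)$.

{\it 2. The determining equations.} For a function $Z$ assigned the weight $(m,n)$ put
$$
\nabla_aZ=Z_a-muZ,\qquad\nabla_bZ=Z_b-nvZ .
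$$
We give these the weights $(m+1,n)$ and $(m,n+1)$, and we add weights under multiplication. Then
\begin{equation}\label{comm}
(\nabla_a\nabla_b-\nabla_b\nabla_a)Z=(mu_b-nv_a)Z .
\end{equation}
Give $B$ the weight $(\frac12,\frac12)$, give $u_b$ and $v_a$ the weight $(1,1)$, and put
$$
M=2u_b+v_a+9B^2,\qquad N=u_b+2v_a+9B^2,\qquad s=c^{1/2}.
$$
Substitution of (\ref{ansatz}) into (\ref{hform}) gives $h=h_0+h_1s+h_2s^2+h_3s^3$, where
$$
h_0=u_a-\tfrac12u^2,\quad h_1=6\nabla_aB,\quad h_2=-u_b-2v_a-6B^2,\quad h_3=-2\nabla_bB .
$$
Since $\partial_bh_0=\nabla_au_b$, the left-hand side of (\ref{dual}) equals
\begin{gather*}
\tfrac12s^{-1}\nabla_ah_1+\big(\nabla_ah_2-4Bh_1-3\nabla_au_b\big)
+s\big(\tfrac32\nabla_ah_3-\tfrac52\nabla_bh_1-6Bh_2\big)\\
-s^2\big(2\nabla_bh_2+6Bh_3\big)-\tfrac32s^3\nabla_bh_3 .
\end{gather*}
We equate the five coefficients to zero, using (\ref{comm}) for $B$ in the middle one. Thus (\ref{dual}) is equivalent to
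\begin{equation}\label{system}
\begin{gathered}
\nabla_a\nabla_aB=\nabla_b\nabla_bB=0,\qquad\nabla_aM=\nabla_bN=0,\\
\nabla_b\nabla_aB=\tfrac14B(u_b+3v_a+8B^2).
\end{gathered}
\end{equation}
By (\ref{comm}), the last equation is equivalent to $\nabla_a\nabla_bB=\frac14B(3u_b+v_a+8B^2)$. So the system is symmetric under $(a,u)\leftrightarrow(b,v)$.

{\it 3. Compatibility.} Let $X=\nabla_aB$ and $J=u_b-v_a=M-N$. Then
$$
u_b=\frac{M+J}{3}-3B^2,\quad v_a=\frac{M-2J}{3}-3B^2,\quad
\nabla_bX=B\Big(\frac{4M-5J}{12}-B^2\Big).
$$
Apply (\ref{comm}) to $X$, which has weight $(\frac32,\frac12)$. Since $\nabla_aX=\nabla_aM=0$, we get
$$
X\Big(\frac{4M-5J}{12}-3B^2\Big)-\frac5{12}B\nabla_aJ=X\Big(\frac{2M+5J}{6}-3B^2\Big).
$$
This says that $B\nabla_aJ+3XJ=0$, that is, $\nabla_a(B^3J)=0$. By symmetry $\nabla_b(B^3J)=0$. Now (\ref{comm}), applied to $B^3J$ of weight $(\frac52,\frac52)$, gives $\frac52B^3J^2=0$. Hence $J=0$, and $u=\sigma_a$, $v=\sigma_b$ for some function $\sigma$.

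Introduce the metric $d\ell^2=e^\sigma da\,db$, whose Gauss curvature is $K=-2e^{-\sigma}\sigma_{ab}$, and the function $\Omega=2iBe^{-\sigma/2}$. The curves of geodesic curvature $\Omega$ satisfy
$$
\ddot a+\sigma_a\dot a^2=i\Omega\dot a,\qquad\ddot b+\sigma_b\dot b^2=-i\Omega\dot b,\qquad e^\sigma\dot a\dot b=1 .
$$
Elimination of the parameter gives exactly (\ref{ansatz}). We have $M=N=-\frac32e^\sigma(K+\frac32\Omega^2)$, and (\ref{system}) becomes
\begin{equation}\label{kink}
K+\tfrac32\Omega^2=k={\rm const},\qquad{\rm Hess}\,\Omega=\big(\tfrac12\Omega^3-k\Omega\big)\,d\ell^2 .
\end{equation}

{\it 4. Integration.} If $\Omega$ is constant, then (\ref{kink}) is equivalent to $K=-\Omega^2$. After scaling, the metric is $(da^2+db^2)/a^2$ and $\Omega=1$. This is (\ref{horo}).

Suppose that $\Omega$ is not constant. The second equation of (\ref{kink}) gives
$$
|\nabla\Omega|^2=\tfrac14Q(\Omega),\qquad\Delta\Omega=\tfrac14Q'(\Omega),
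$$
with $Q$ as in (\ref{family}), $\lambda=-4k$ and some constant $\mu$. Therefore the form $*d\Omega/Q(\Omega)$ is closed. In the new coordinates $a=\Omega$, $b=\int*d\Omega/Q$ we have
\begin{equation}\label{metric}
d\ell^2=4\Big(\frac{da^2}{Q}+Q\,db^2\Big).
\end{equation}
Conversely, this metric has $K=-Q''/8$ and ${\rm Hess}\,a=\frac18Q'\,d\ell^2$, so it satisfies (\ref{kink}).

Let a dot now denote the derivative with respect to arc length of $d\ell^2/4$. In that metric our curves have geodesic curvature $2a$, and the area form is $da\wedge db$. With a suitable orientation they have the Clairaut integral $x=Q\dot b+a^2$. Since $\dot a^2/Q+Q\dot b^2=1$, we obtain
\begin{equation}\label{first}
b'=\frac{x-a^2}{Q\sqrt W},\qquad W=Q-(x-a^2)^2=(\lambda+2x)a^2+\mu-x^2 .
\end{equation}
Equivalently, $x=a^2+Q^{3/2}b'(1+Q^2b'^2)^{-1/2}$. Differentiating this we get (\ref{family}).

The general integral is $b-y=\Phi(a,x)$, where $\Phi$ is a primitive of the closed form
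$$
\frac{(x-a^2)\,da}{Q\sqrt W}+\frac{a\,dx}{(\mu-x^2)\sqrt W}.
$$
For fixed $a,b$ we have $y'=-\Phi_x$, whence
$$
\frac1{a^2}=\frac1{(\mu-x^2)^3y'^2}-\frac{\lambda+2x}{\mu-x^2}.
$$
Differentiation in $x$ gives (\ref{familydual}). This confirms independently that (\ref{family}) satisfies (\ref{dual}).

{\it 5. Equivalences.} An equation of degree two determines its branch foliations and the geodesic equation $b''=uc-vc^2$ of the metric. So it determines $(d\ell^2,\Omega)$ up to the scaling $(\kappa^{-2}d\ell^2,\pm\kappa\Omega)$. Hence the constancy of $\Omega$ is an invariant. The relation $4|\nabla\Omega|^2=Q(\Omega)$ determines $(\lambda,\mu)$ up to the stated scaling, which is realized by $(a,b)\mapsto(\kappa a,\kappa^{-3}b)$. \eop

As an example, let the roots $e_1,e_2$ of $e^2+\lambda e+\mu$ be distinct and nonzero. The substitution $t=a/\sqrt W$ in (\ref{first}) gives the general integral
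$$
y=b+\frac{\theta(e_1)-\theta(e_2)}{e_1-e_2},\qquad
\theta(e)=\frac1{\sqrt e}\arctan\frac{(x-e)a}{\sqrt{eW}} .
$$

The same computation has a real form. Consider a Randers metric $\alpha+\beta$ on an oriented surface, and write $d\beta=\Omega\,{\rm vol}_\alpha$. Its geodesics have geodesic curvature $\Omega$ in the metric $\alpha$, up to the convention for the sign.

\begin{pr}\label{randers}
The geodesics of a $C^\infty$ Randers metric on a connected surface satisfy (\ref{dual}) if and only if (\ref{kink}) holds with $d\ell=\alpha$. The possible cases are:
\begin{enumerate}
\item $\Omega=0$ and $K$ is constant;
\item $\Omega\neq0$ is constant and $K=-\Omega^2$;
\item near each point of an open dense set, $\alpha^2$ is given by (\ref{metric}) with real $\lambda,\mu$, and $\beta=\pm2a^2db$ up to a closed form.
\end{enumerate}
\end{pr}

\pf At a given point, (\ref{dual}) involves only a finite jet of $(\alpha,\Omega)$. So we may replace these data by their Taylor polynomials and use complex null coordinates. Here $J=0$ from the start, and the passage from (\ref{dual}) to (\ref{kink}) involves no division by $B$.

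Along the geodesics of $\alpha$ we have $\ddot\Omega=\frac12\Omega^3-k\Omega$. Hence either $\Omega$ is constant or $d\Omega\ne0$ on an open dense set. Step 4 above completes the proof. \eop

\begin{rem}\rm
Up to signs and normalization, (\ref{kink}) is the condition of conformal flatness for a three-dimensional Kaluza--Klein metric. It was found in this role in \cite{GIJP} and solved in \cite{GK}. Randers metrics of constant flag curvature \cite{BRS} lead to conformally flat stationary metrics \cite{GHWW}, and the general correspondence between such quotients and conformal structures is studied in \cite{MS}. Feng \cite{Fe} classified Randers metrics of scalar flag curvature in dimensions $n\ge3$, and Proposition~\ref{randers} is the counterpart of his result for $n=2$.

In Proposition~\ref{two} no metric and no symmetry is assumed. Both are forced by (\ref{dual}). In particular, every two-valued solution belongs, in suitable coordinates, to the class $g=g(a,c)$ of \cite{DP}.
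\end{rem}

\section{Solutions of arbitrary degree}

Solutions exist in every degree. For an integer $m\ge2$ consider the general integral $b=(a-x)^m(a-y)$. It gives
$$
y''=\frac{(m+1)\,y'(m+y')}{m(y-x)}
$$
and, with $t=1/(a-x)$,
$$
c=mbt+t^{-m},\qquad g=m(m-1)bt^2+2mt^{1-m}.
$$
Since $g_c=2(m-1)t$, the functions $c$ and $g$ generate the field $\mathbb C(t)$. So $g$ has degree $m+1$.

The {\it total degree} of an algebraic function is the least total degree of a nonzero polynomial equation that it satisfies. By elimination, arithmetic operations, differentiation, composition, inversion and restriction to a hyperplane produce algebraic functions whose total degrees are bounded in terms of those of the data. We need two auxiliary statements.

\begin{pr}\label{param}
Let $Y(x,u)$, $u\in\mathbb C^n$, be holomorphic on a polydisc centred at $(x_0,u_0)$. Suppose that for each $u$ it is algebraic in $x$ of total degree at most $\delta$. Suppose also that the functions $\partial_x^kY(x_0,u)$, $k\le\delta^2$, are algebraic of total degree at most $\delta'$. Then $Y$ is algebraic in $(x,u)$, of total degree bounded in terms of $\delta,\delta',n$.
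\end{pr}

\pf By B\'ezout's theorem, if a polynomial in $x$ and $Y(x,u)$ of degree at most $\delta$ vanishes at $x_0$ to order greater than $\delta^2$, then it vanishes for all $x$.

Form the matrix whose columns are the $\delta^2$-jets at $x_0$ of the monomials $x^iY^j$, $i+j\le\delta$. Its entries are algebraic in $u$, and its columns are dependent for every $u$. The minors of maximal generic rank give a vector $(k_{ij}(u))\not\equiv0$ in its kernel. Then $\sum k_{ij}(u)x^iY^j=0$ identically. The $k_{ij}$ are algebraic of bounded total degree, and the assertion follows. \eop

The next statement rests on an idea that is standard for rigid geometric structures: rational invariants separate the orbits of local symmetries (see \cite{Du}).

\begin{pr}\label{inv}
There is a finite list of rational expressions in $c$ and the derivatives of $g$ with the following property. For every solution of (\ref{dual}), certain members $I_1,\dots,I_l$ of the list are, on an open set, first integrals of (\ref{ode}) that do not depend on the choice of the coordinates $(a,b)$. If $\rho\le2$ of them are functionally independent, then (\ref{ode}) has at least $2-\rho$ linearly independent infinitesimal point symmetries.
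\end{pr}

\pf Let $U$ be the local space of solutions of (\ref{ode}). It carries the equation (\ref{cubic}). Given $z=(a_0,b_0,c_0)$, take as coordinates on $U$ the initial values
$$
x=b'(a_0)-c_0,\qquad y=b(a_0)-b_0 .
$$
The general integral is $b=b_0+y+(c_0+x)(a-a_0)+O((a-a_0)^2)$. Its Taylor coefficients are universal polynomials in $c_0$ and the derivatives of $g$ at $z$. To find the dual equation one solves for $y$ and then inverts the map $(x,a,b)\mapsto(x,y,y_x)$. Both Jacobians equal $1$ at the base point. So the $n$-jet $j(z)$ of $(a_1,\dots,a_4)$ at the origin is also given by universal polynomials.

The connected algebraic group of $(n+2)$-jets of coordinate changes fixing the origin acts on the space of these $n$-jets. The orbit of $j(z)$ depends only on the solution of (\ref{ode}) through $z$.

By Rosenlicht's theorem \cite{Ro}, an irreducible variety with an algebraic group action has a dense invariant open subset on which finitely many regular invariants separate the orbits. By Noetherian induction, the jet space is a finite union of invariant locally closed subvarieties with this property. Their invariants, written locally as quotients of polynomials and composed with $j$, form our list. On some open set, $j$ takes values in one of these subvarieties. Its invariants give $I_1,\dots,I_l$, which are functions on $U$.

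The normal projective connection of (\ref{cubic}) is a coframe on an $8$-dimensional bundle over $U$ with $6$-dimensional fibres \cite{Ca}. Let $\mathcal K$ be the map formed by its structure functions and their coframe derivatives of order at most $8$. By Cartan's equivalence theorem \cite[Chapters 8, 14]{Ol}, near a generic point the local symmetries form a Lie algebra of dimension $8-{\rm rank}\,\mathcal K$.

Fix $n$ so large that $\mathcal K$ depends only on the $n$-jet of (\ref{cubic}). Then the image under $\mathcal K$ of the fibre over a point of $U$ is determined by the values of $I_1,\dots,I_l$ at this point. So the whole image of $\mathcal K$ is attained over a $\rho$-dimensional submanifold of $U$, and ${\rm rank}\,\mathcal K\le\rho+6$. Finally, (\ref{cubic}) and (\ref{ode}) have the same symmetry algebra. \eop

\begin{pr}\label{main}
For every $d$ there is a number $\nu(d)$ with the following property. If $g$ is a finitely valued solution of (\ref{dual}) of degree $d$, then (\ref{ode}) is point equivalent to an equation
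$$
b''=G(a,b,b'),
$$
where $G$ is an algebraic function of all three variables, of total degree at most $\nu(d)$. This equation is integrable by quadratures. If it has no infinitesimal point symmetry, its general integral is algebraic.
\end{pr}

\pf ``Bounded'' will mean bounded in terms of $d$. Call a function {\it admissible} if it is a rational expression, of bounded order and degree, in $c$ and the derivatives of $g$. By Proposition~\ref{malm}, for fixed $(a,b)$ an admissible function is algebraic in $c$ of bounded total degree. We treat separately the three values of $\rho$ in Proposition~\ref{inv}.

{\it Case $\rho=2$.} Take two independent invariants $I_j$ as coordinates $x,y$ on $U$. They are admissible. Also $x_c\not\equiv0$, since $x_c=Dx=0$ would make $x$ constant. Eliminating $c$ for fixed $(a,b)$, we see that the solutions of (\ref{cubic}) with initial data in an open set are algebraic functions of $x$ of bounded total degree.

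Let $Y(x;u,v)$ be the solution with $Y(x_0)=u$, $Y_x(x_0)=v$. For fixed $u$, its Taylor coefficient of order $k$ at $x_0$ is a polynomial in $v$ of degree at most $2k$. By Proposition~\ref{param}, for fixed $u$ the function $Y$ is algebraic in $(x,v)$ of bounded total degree.

Near a point with $x\ne x_0$ we have $Y_v\ne0$. There the solutions with a given $u$ form a foliation, whose slope $p_u(x,y)$ is algebraic of bounded total degree. It satisfies
$$
\partial_xp_u+p_u\partial_yp_u+a_1p_u^3+3a_2p_u^2+3a_3p_u+a_4=0 .
$$
Different values of $u$ give different slopes at each point, by uniqueness of solutions. So four values of $u$ give a nondegenerate Vandermonde system for $a_1,\dots,a_4$. Hence these coefficients are algebraic of bounded total degree, and by analytic continuation this holds near $x=x_0$ too.

It follows that the Taylor coefficients of $Y$ at $x_0$ are algebraic in $(u,v)$. By Proposition~\ref{param} again, $Y(x;u,v)$ is algebraic of bounded total degree. Take $(v,u)$ as the new coordinates $(a,b)$. Then the general integral $y=Y$ is algebraic, and $G$ is obtained from it by differentiation and elimination.

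{\it Case $\rho=1$.} There is a symmetry, and we choose coordinates in which it is $\partial_b$. Then $g=g(a,c)$. Let $x=x(a,c)$ be a nonconstant invariant $I_j$. Choose $y$ on $U$ so that the symmetry is $\partial_y$. Then (\ref{cubic}) reads $y''=f(x,p)$ with $p=y'$.

The forms $dy-p\,dx$ and $db-c\,da$ both annihilate $D$ and $\partial_c$, and both equal $1$ on the symmetry. Hence
\begin{equation}\label{contact}
dy-p\,dx=db-c\,da,\qquad dx\wedge dp=da\wedge dc .
\end{equation}
So $(x,p)$ and $(a,c)$ are two systems of coordinates on one surface, with the same area form. In them
$$
\partial_p=-x_c(\partial_a+g\partial_c),\qquad\partial_x+f\partial_p=x_c^{-1}\partial_c .
$$
Taking the divergence of the second field gives $f_p=(1/x_c)_c$. Thus $f_p$, $f_{pp}$ and $f_{ppp}$ are admissible.

If $f_{pp}=0$, then (\ref{cubic}) is linear and (\ref{ode}) is equivalent to $b''=0$. Otherwise $f$ has degree $q=2$ or $3$ in $p$. A change $y\mapsto y+\varphi(x)$ removes its term in $p^{q-1}$, and then $p=\partial_p^{q-1}f/\partial_p^qf$ is admissible. So for each fixed $a$, both $p$ and $c$ are algebraic functions of $x$ of bounded total degree.

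We now use $(x,a)$ as coordinates. Then (\ref{contact}) gives $c_x=-p_a\ne0$. By changes $a\mapsto\tilde a(a)$ and $b\mapsto b+\psi(a)$ we arrange that
$$
p(x_0,a)=a,\qquad c(x_0,a)=0 .
$$
These changes preserve (\ref{contact}), and for fixed $a$ they act on $c$ by an affine map. Since $p_x=f(x,p)$, the Taylor coefficient of order $k$ of $p$ at $x_0$ is a polynomial in $a$ of degree at most $2k+1$. The same holds for $c$, because $c_x=-p_a$.

By Proposition~\ref{param}, $p(x,a)$ and $c(x,a)$ are algebraic of bounded total degree. As $x$ is a first integral, $G=c_a(x,a)$. Eliminating $x$, we obtain $G$ as an algebraic function of $(a,c)$ of bounded total degree. The general integral is
$$
y=b+\int(p\,dx-c\,da).
$$

{\it Case $\rho=0$.} The symmetry algebra is a complex Lie algebra of finite dimension at least two, so it contains a two-dimensional subalgebra. By Lie's classification (see \cite{Ib}), an equation with such an algebra is point equivalent to one of
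$$
b''=\omega(b'),\qquad b''=\omega(b')/a,\qquad b''=\omega(a),\qquad b''=\omega(a)b' .
$$
The last two are equivalent to $b''=0$. In the first two, $\omega$ is algebraic of total degree at most $3d$ by Proposition~\ref{malm}, and the variables separate.

Finally, an equation without symmetries has $\rho=2$, so its general integral is algebraic. \eop

\begin{rem}\rm
The function $G$ is determined, up to a choice of branch, by the coefficients of a polynomial of degree at most $\nu(d)$ in four variables. So the only arbitrary functions in a solution of degree $d$ are those of the point transformation. The quadrature cannot in general be omitted from the construction, as the arctangents in Section~3 illustrate.

In the case $\rho=1$, the equation $p_x=f(x,p)$ plays the role of the Abel equation of \cite{DP}. The proof shows that for a finitely valued $g$ this equation has an algebraic general solution in suitable variables.
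\end{rem}

\begin{thebibliography}{99}

\bibitem{BRS} D. Bao, C. Robles, Z. Shen, Zermelo navigation on Riemannian manifolds, J. Differential Geom. 66 (2004), 377--435.

\bibitem{BW} G. Bor, T. Willse, Chains of path geometries on surfaces: theory and examples, arXiv:2201.09141.

\bibitem{Ca} E. Cartan, Sur les vari\'et\'es \`a connexion projective, Bull. Soc. Math. France 52 (1924), 205--241.

\bibitem{Ch} E. M. Chirka, Complex Analytic Sets, Kluwer, 1989.

\bibitem{Cl} J. Clunie, On integral and meromorphic functions, J. London Math. Soc. 37 (1962), 17--27.

\bibitem{DP} V. Dryuma, M. Pavlov, On equation for initial values in theory of the second order ordinary differential equations, arXiv preprint, July 2002.

\bibitem{Du} S. Dumitrescu, Meromorphic almost rigid geometric structures, in: Geometry, Rigidity, and Group Actions, Univ. of Chicago Press, 2011.

\bibitem{FL} M. Falla Luza, F. Loray, Projective structures and neighborhoods of rational curves, arXiv:1707.07868.

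\bibitem{Fe} Y. Feng, A normal form for Randers metrics of scalar flag curvature, arXiv:2611.38315.

\bibitem{GHWW} G. W. Gibbons, C. A. R. Herdeiro, C. M. Warnick, M. C. Werner, Stationary metrics and optical Zermelo--Randers--Finsler geometry, arXiv:0811.2877.

\bibitem{GK} D. Grumiller, W. Kummer, The classical solutions of the dimensionally reduced gravitational Chern--Simons theory, arXiv:hep-th/0306036.

\bibitem{GIJP} G. Guralnik, A. Iorio, R. Jackiw, S.-Y. Pi, Dimensionally reduced gravitational Chern--Simons term and its kink, arXiv:hep-th/0305117.

\bibitem{Ha} W. K. Hayman, Meromorphic Functions, Clarendon Press, 1964.

\bibitem{Ib} N. H. Ibragimov, Elementary Lie Group Analysis and Ordinary Differential Equations, Wiley, 1999.

\bibitem{Kr} B. Kruglikov, Point classification of 2nd order ODEs: Tresse classification revisited and beyond, arXiv:0809.4653.

\bibitem{Ky} W. Kry\'nski, Webs and projective structures on a plane, arXiv:1303.4912.

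\bibitem{MS} O. Makhmali, K. Sagerschnig, Parabolic quasi-contact cone structures with an infinitesimal symmetry, arXiv preprint, 2023.

\bibitem{Ol} P. J. Olver, Equivalence, Invariants, and Symmetry, Cambridge Univ. Press, 1995.

\bibitem{Ro} M. Rosenlicht, A remark on quotient spaces, An. Acad. Brasil. Ci. 35 (1963), 487--489.

\end{thebibliography}

\end{document}
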